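\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[cm]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\id}{\varepsilon}

\title{Exponent three, one isotope at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bound of van Rees limits a latin square of order $n$ to $n^2(n-1)/18$
subsquares of order $3$. Kinyon and Wanless gave six conditions that are each
equivalent to equality, among them that all loop isotopes have exponent $3$.
We give a shorter, self-contained proof of their theorem by reducing it to a
fact about a single loop: it has exponent $3$ exactly when its subloops of
order $3$ cover its nonidentity elements. The proof also shows that five of
their conditions are equivalent one cell at a time.
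\end{abstract}

\maketitle

\section{Introduction}

We assume only the definitions of quasigroups, loops and latin squares, for
which see \cite{Bruck,DK}. Our notation follows Kinyon and Wanless \cite{KW}.

Let $(Q,\cdot)$ be a finite quasigroup and let $L$ be its Cayley table, the
latin square whose cell $(x,y)$ holds the symbol $xy$. The \emph{translations}
of $Q$ are the permutations $L_x\colon y\mapsto xy$ and
$R_x\colon y\mapsto yx$. A permutation is \emph{regular of order $3$} if all
its cycles have length $3$. A loop with neutral element $\id$ has
\emph{exponent $3$} if $x\cdot xx=xx\cdot x=\id$ for all $x$.

A \emph{loop isotope} of $Q$ is a loop whose table arises from $L$ by
relabelling the rows, the columns and the symbols. We think of the cells as
staying in place while the labels change, and call the cell that receives the
label $(\id,\id)$ the \emph{corner} of the isotope. Every cell $u$ is the
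corner of some loop isotope, namely the usual principal isotope. To obtain it,
keep the symbols, label each row by the symbol it has in the column of $u$, and
label each column by the symbol it has in the row of $u$. The symbol in $u$ is
then a neutral element.

If $k$ rows and $k$ columns of $L$ meet in a latin square, that square is a
\emph{subsquare} of order $k$. When $L$ has order $n$, the number of its
subsquares of order $3$ is at most $n^2(n-1)/18$, by a result of van Rees
\cite{vR}. The corresponding bound for order $2$ is in \cite{HW}, and a common
generalisation is in \cite{BVW}. Our purpose is to simplify the proof of the
following description of the extremal case \cite[Theorem~1]{KW}.

\begin{theorem}[Kinyon and Wanless]\label{t:main}
For a quasigroup $Q$ of order $n$ with Cayley table $L$, each of these
statements implies all the others.
\begin{enumerate}
\item\label{i:bound}
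The number of subsquares of order $3$ in $L$ is $n^2(n-1)/18$.
\item\label{i:pair}
Whenever two distinct cells of $L$ hold the same symbol, some subsquare of
order $3$ contains both.
\item\label{i:cell}
Each cell of $L$ lies in exactly $(n-1)/2$ subsquares of order $3$.
\item\label{i:exp}
All loop isotopes of $Q$ have exponent $3$.
\item\label{i:two}
The permutations $L_x^{-1}L_y$ and $R_x^{-1}R_y$ are regular of order $3$
whenever $x\ne y$.
\item\label{i:one}
In each loop isotope of $Q$, the left and right translations by nonidentity
elements are regular of order $3$.
\item\label{i:sub}
Each loop isotope of $Q$ has exactly $(n-1)/2$ subloops of order $3$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one. It links the conditions
by eight separate arguments, and relies on the facts that intersecting
subsquares meet in a subsquare and that a proper subsquare has at most half the
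order of its square. The longest step is
(\ref{i:two})$\implies$(\ref{i:pair}), where a subsquare is assembled by
calculating with three different permutations of order $3$.

Our observation is that (\ref{i:exp}) and (\ref{i:sub}) are already equivalent
for an individual loop (Lemma~\ref{l:cover}). In a loop of exponent $3$ the
required subsquare is the table of $\{\id,x,xx\}$. Eight of its entries are
given by the definitions, and the ninth by one cancellation. The other
conditions are then reached by reading properties of the loop at its corner.
We need neither of the two facts about subsquares, no count of pairs of cells,
and no formula for the product in an isotope. The bound of van Rees comes out
along the way.

Several ingredients are shared with \cite{KW}. The correspondence between
subloops and subsquares through the corner is standard. It appears there as
Lemma~2, and yields (\ref{i:cell})$\iff$(\ref{i:sub}). Our treatment of
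(\ref{i:two}) and (\ref{i:one}) is a computation-free form of their steps
(\ref{i:exp})$\implies$(\ref{i:two})$\iff$(\ref{i:one}). The pairing of $x$
with $xx$ occurs later in their paper, in Lemma~3, where it serves only to show
that $n$ is odd. Everything we use is proved here.

In \S\ref{s:proof} we prove the lemma and the theorem, and then record what the
proof says about a single cell (Corollary~\ref{c:local}). In
\S\ref{s:nonexamples} two examples mark the limits of the lemma and of that
corollary.

\section{Proof of the Main Theorem}\label{s:proof}

We begin with the statement about one loop.

\begin{lemma}\label{l:cover}
A loop of order $n$ has at most $(n-1)/2$ subloops of order $3$, and the
following are equivalent:
\begin{enumerate}
\item[(a)] it has exactly $(n-1)/2$ subloops of order $3$;
\item[(b)] each nonidentity element lies in a subloop of order $3$;
\item[(c)] it has exponent $3$.
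\end{enumerate}
\end{lemma}

\begin{proof}
In a loop $\{\id,x,y\}$ of order $3$, neither $xy$ nor $yx$ can be $x$ or $y$.
This forces
\begin{equation}\label{e:table}
xy=yx=\id,\qquad xx=y,\qquad yy=x. \tag{$*$}
\end{equation}
Hence (b)$\implies$(c). Also, a subloop of order $3$ is determined by either of
its nonidentity elements, so these subloops use disjoint pairs of the $n-1$
nonidentity elements. This gives the bound and (a)$\iff$(b).

Assume (c), take $x\ne\id$ and put $y=xx$. Then $xy=yx=\id$, and cancelling $y$
in $y\cdot yy=\id=yx$ gives $yy=x$. Either of $y=\id$ and $y=x$ would force
$x=\id$. So $\{\id,x,y\}$ is a subloop of order $3$ with products
\eqref{e:table}, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider a loop isotope of $Q$, with corner $u$. As the isotope varies, $u$
ranges over all cells of $L$.

(\ref{i:pair})$\iff$(\ref{i:cell})$\iff$(\ref{i:exp})$\iff$(\ref{i:sub}):
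Use the labels of the loop. If a subsquare containing $u$ has row set $A$,
column set $B$ and symbol set $C$, then its column $\id$ shows that $A=C$ and
its row $\id$ shows that $B=C$. So \emph{the subsquares containing $u$ are
exactly the tables of the subloops}. Thus (a) says that $u$ lies in $(n-1)/2$
subsquares of order $3$. The symbol in $u$ is $\id$, and its occurrence in row
$x$ lies in the table of a subloop $H$ exactly when $x\in H$. Thus (b) says
that each other occurrence of this symbol shares a subsquare of order $3$ with
$u$. When imposed on all loop isotopes, (a) is therefore both (\ref{i:sub}) and
(\ref{i:cell}), (b) is (\ref{i:pair}), and (c) is (\ref{i:exp}). Now apply
Lemma~\ref{l:cover}.

(\ref{i:bound})$\iff$(\ref{i:cell}):
By the same correspondence and the bound in the lemma, each of the $n^2$ cells
lies in at most $(n-1)/2$ subsquares of order $3$. Such subsquares have nine
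cells, so there are at most $n^2(n-1)/18$ of them, with equality exactly when
(\ref{i:cell}) holds.

(\ref{i:exp})$\iff$(\ref{i:two})$\iff$(\ref{i:one}):
Let $u=(b,a)$ in the original labels. The permutation $L_b^{-1}L_y$ sends
column $z$ to the column where row $b$ holds the symbol of cell $(y,z)$. In the
labels of the loop, the row of $u$ holds each symbol $s$ in column $s$. So
\emph{$L_b^{-1}L_y$ becomes the left translation by the new label of row $y$},
and this label is $\id$ only for $y=b$. Likewise the permutations $R_a^{-1}R_y$
become the right translations. This proves (\ref{i:two})$\iff$(\ref{i:one}).
Exponent $3$ means that the cube of every translation fixes $\id$, which in the
original labels reads
\begin{equation}\label{e:cubes}
(L_b^{-1}L_y)^3(a)=a\quad\text{and}\quad(R_a^{-1}R_y)^3(b)=b
\qquad\text{for all }y\in Q. \tag{$**$}
\end{equation}
So (\ref{i:exp}) says that \eqref{e:cubes} holds for all $a$ and $b$, that is,
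that all these cubes are the identity. This is (\ref{i:two}), because by
cancellation the permutations in (\ref{i:two}) never have fixed points.
\end{proof}

Most of this argument concerned one isotope and its corner. It therefore gives
a sharper statement, which applies to any latin square, extremal or not.

\begin{corollary}\label{c:local}
For a loop isotope of $Q$ with corner $u=(b,a)$, the following are equivalent:
\begin{enumerate}
\item[(i)] every other occurrence of the symbol in $u$ shares a subsquare of
order $3$ with $u$;
\item[(ii)] $u$ lies in exactly $(n-1)/2$ subsquares of order $3$;
\item[(iii)] the isotope has exponent $3$;
\item[(iv)] \eqref{e:cubes} holds;
\item[(v)] the isotope has exactly $(n-1)/2$ subloops of order $3$.
\end{enumerate}
\end{corollary}

\begin{proof}
We saw above that (ii) and (v) express condition (a) of Lemma~\ref{l:cover},
that (i) expresses (b), and that (iii) and (iv) express (c).
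\end{proof}

We also recover the restriction on the order in \cite[Theorem~4]{KW}.

\begin{corollary}
If $n>1$ and the conditions of Theorem~\ref{t:main} hold, then
$n\equiv3\pmod 6$.
\end{corollary}

\begin{proof}
By (\ref{i:cell}), $(n-1)/2$ is an integer. By (\ref{i:two}), $Q$ can be
partitioned into $3$-cycles.
\end{proof}

\section{Nonexamples}\label{s:nonexamples}

Both quasigroups below are taken from \cite[\S3]{KW}.

\begin{example}
Condition (\ref{i:one}), restricted to a single isotope, cannot be added to
Corollary~\ref{c:local}. Let $Q$ be the Steiner quasigroup of the Fano plane,
in which $xx=x$ and, for $x\ne y$, the product $xy$ is the third point on the
line through $x$ and $y$. The three lines through a point $p$ give
$3=(7-1)/2$ subsquares of order $3$ containing the cell $(p,p)$. An isotope
with this corner therefore satisfies (i)--(v). However, no permutation of seven
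points is regular of order $3$.
\end{example}

\begin{example}
In Lemma~\ref{l:cover}, condition (c) cannot be weakened to the single identity
$x\cdot xx=\id$. Consider the loop on $\mathbb{Z}_3\times\mathbb{Z}_3$ with
product
\[
(i,j)(k,l)=(i+k,\;j+l+i^2k).
\]
For $x=(i,j)$ we have $xx=(2i,2j+i)$, so $x\cdot xx=(0,0)$ while
$xx\cdot x=(0,2i)$. Thus the weaker identity holds, but by \eqref{e:table} no
element with $i\ne0$ lies in a subloop of order $3$.
\end{example}

\end{document}
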